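\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\IR{\mathbb{R}}
\def\E{\mathcal{E}}
\def\F{\mathcal{F}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\a{\mathfrak{a}}
\def\b{\mathfrak{b}}
\def\lra{\longrightarrow}
\def\loc{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\phi}{\varphi}

\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}[example]{Remark}
\newtheorem{definition}[example]{Definition}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}

\begin{document}

\title{Domination of forms over arbitrary cones}
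\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize domination of semigroups in terms of forms for every absolute pairing between Hilbert spaces. This removes both conditions on the cone, self-duality and isotonicity of the projection, from a theorem of Lenz, Schmidt and Wirth. The forms need not be symmetric or densely defined, and there is a counterpart for gradient flows of convex functionals. As an application we show that, for local energies, comparison of mass concentrations is equivalent to the P\'olya--Szeg\H{o} inequality.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A semigroup $(e^{-tA})$ on a Hilbert space $\H$ is dominated by a semigroup $(e^{-tB})$ on a Hilbert space $\K$ if
\[
S(e^{-tA}f)\prec e^{-tB}S(f)
\]
for all $f$ and $t$. Here $S$ maps $\H$ onto a cone $\K_+\subset\K$, and $\prec$ is the order given by the dual cone. If $S$ is the pointwise modulus, this is an estimate like the diamagnetic inequality. If $S$ is the decreasing rearrangement, it is a comparison of mass concentrations. If $S$ lists the singular values of an operator, it is weak majorization.

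The subject goes back to Kato's inequality \cite{Kat72}. Simon \cite{Sim79} and Hess, Schrader, Uhlenbrock \cite{HSU} characterized domination by an inequality for the generators. The result of \cite{HSU} holds for a class of maps $S$, called absolute pairings or symmetrizations, that contains the three examples above; see also the appendix by Besson in \cite{Ber}. Criteria in terms of forms avoid the domain of the generator, which is often unknown. For the modulus on $L^2$-spaces they are due to Ouhabaz \cite{Ouh96} and, for vector-valued functions and sectorial forms with possibly non-dense domain, to Manavi, Vogt, Voigt \cite{MVV}. Barth\'elemy \cite{Bar96} treated nonlinear semigroups on $L^2$.

For absolute pairings, Lenz, Schmidt, Wirth \cite[Theorem 3.5]{LSW} showed that domination of self-adjoint semigroups implies domination of their forms. They obtained the converse when $\K_+$ is self-dual and the projection onto $\K_+$ is isotone, and they point out that their method depends on this condition, although \cite{HSU} does not need it. Such a cone is isomorphic to the positive cone of an $L^2$-space, so rearrangements and singular values are excluded. Later, Arora, Chill, Srivastava \cite{ACS} gave a form criterion on standard forms of von Neumann algebras. It concerns self-dual cones and a notion of domination that involves no pairing.

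The purpose of this article is to prove the converse for all cones. Theorem \ref{thm_main} does so, and it also covers sectorial forms that are not densely defined, test conditions on dense subsets, and pairings that are not absolute, such as the eigenvalue map on Hermitian matrices. The only hypothesis is that $e^{-tB}$ and its adjoint leave $\K_+$ invariant. For self-adjoint $B$ this is the standing assumption of \cite[Theorem 3.5]{LSW}, and in general neither half of it can be dropped. Theorem \ref{thm_nonlinear} is the corresponding result for convex functionals. Both rest on a geometric fact: \emph{the range of a pairing is always an isotone projection cone}. Thus one of the two conditions in \cite{LSW} holds automatically. The other, self-duality, becomes unnecessary once we distinguish between the order given by the cone and the order given by its dual.

\smallskip

Section \ref{sec_background} collects what we need on pairings, forms and convex functionals. Section \ref{sec_ingredient} contains the geometric result (Theorem \ref{thm_isotone}), and Section \ref{sec_char} the two characterizations of domination. In Section \ref{sec_appl} we apply them to rearrangements and show that the invariance hypothesis is needed.

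\section{Background on pairings, sectorial forms and convex functionals}\label{sec_background}

The material in this section is essentially known. We give the short proofs where our setting is wider than that of the sources.

All Hilbert spaces are real. A complex Hilbert space and a sesquilinear form on it are included by taking the real parts of the inner product and of the form. This changes neither the resolvent nor the semigroup.

\subsection{Cones, pairings and domination}

Let $\H$ and $\K$ be Hilbert spaces and $\K_+\subset\K$ a non-empty closed convex cone, with dual cone
\[
\K_+^\circ=\{n\in\K\mid\langle n,g\rangle\geq 0\text{ for all }g\in\K_+\}.
\]
We use two preorders on $\K$:
\[
g\leq h\iff h-g\in\K_+,\qquad\qquad g\prec h\iff h-g\in\K_+^\circ.
\]
They agree exactly when $\K_+$ is self-dual. The metric projection onto $\K_+$ is denoted by $P$. By Moreau's theorem \cite{Mor62}, every $g\in\K$ has a unique \emph{Moreau decomposition}
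\[
g=p-n,\qquad p\in\K_+,\quad n\in\K_+^\circ,\quad\langle p,n\rangle=0,
\]
and $p=Pg$. In particular, $\langle g,Pg\rangle=\norm{Pg}^2$, and $Pg=0$ if and only if $g\prec 0$. We call $\K_+$ an \emph{isotone projection cone} if $g\leq h$ implies $Pg\leq Ph$.

\begin{definition}[Pairing]
A map $S\colon\H\lra\K_+$ is a \emph{pairing} if the following hold.
\begin{itemize}
\item[(S1)] $\langle f_1,f_2\rangle\leq\langle Sf_1,Sf_2\rangle$ for all $f_1,f_2\in\H$, with equality if $f_1=f_2$.
\item[(S2)] For all $f_1\in\H$ and $g\in\K_+$ there is $f_2\in\H$ with $Sf_2=g$ and $\langle f_1,f_2\rangle=\langle Sf_1,Sf_2\rangle$.
\end{itemize}
Two elements $f_1,f_2\in\H$ are \emph{paired} if $\langle f_1,f_2\rangle=\langle Sf_1,Sf_2\rangle$.
\end{definition}

An absolute pairing in the sense of \cite{HSU,LSW} satisfies (S1) with $\abs{\langle f_1,f_2\rangle}$ on the left. It is therefore a pairing, with the same paired elements. In optimization, the axioms (S1) and (S2) define the Fan--Theobald--von Neumann systems of Gowda \cite{Gow19,GJ22}.

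\begin{example}\label{ex_pairings}
(a) The pointwise norm on a space of square integrable vector-valued functions is an absolute pairing onto $L^2_+$.

(b) Let $(X,m)$ be a non-atomic $\sigma$-finite measure space with $\ell=m(X)\in(0,\infty]$. Let $\H=L^2(X,m)$, $\K=L^2(0,\ell)$, and let $\K_+$ consist of the nonnegative nonincreasing functions. The map sending $f$ to the decreasing rearrangement $f^*$ of $\abs f$ is an absolute pairing. Indeed, (S1) is the Hardy--Littlewood inequality. By Ryff's theorem \cite[Chapter 2, Section 7]{BS88}, $\abs f=f^*\circ\sigma$ on $\{f\neq0\}$ for a measure preserving map $\sigma\colon\{f\neq 0\}\lra\{f^*>0\}$. If $\{f\neq0\}$ has finite measure, extend $\sigma$ to a measure preserving map $X\lra(0,\ell)$. Then (S2) is satisfied by the function that equals $-g\circ\sigma$ on $\{f<0\}$, equals $g\circ\sigma$ on the rest of the domain of $\sigma$, and vanishes elsewhere. By the layer cake formula, $g\prec h$ means $\int_0^sg\leq\int_0^sh$ for all $s\in(0,\ell)$.

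(c) By von Neumann's trace inequality and the singular value decomposition, the sequence of singular values is an absolute pairing on the Hilbert--Schmidt operators. The decreasingly ordered eigenvalues of a Hermitian matrix define a pairing that is not absolute \cite{GJ22}.
\end{example}

From now on $S\colon\H\lra\K_+$ is a pairing. Parts (a) and (b) of the next lemma are in \cite[Section 2]{Gow19}. For absolute pairings, (c) is in \cite{LSW}.

\begin{lemma}\label{lem_pairing}
\begin{itemize}
\item[(a)] The map $S$ is $1$-Lipschitz, $S(tf)=tSf$ for $t\geq0$, and $S(f_1+f_2)\prec Sf_1+Sf_2$.
\item[(b)] If $f_1,f_2$ are paired, then $S(sf_1+tf_2)=sSf_1+tSf_2$ for $s,t\geq 0$, and any two such linear combinations are paired.
\item[(c)] If $0\leq g\leq Sf$, there is a unique element $f[g]\in\H$ that is paired with $f$ and satisfies $S(f[g])=g$. Moreover, $S(f-f[g])=Sf-g$, and $f-f[g]$ is paired with $f[g]$.
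\end{itemize}
\end{lemma}
\begin{proof}
(a) Expanding squares and using (S1) gives $\norm{Sf_1-Sf_2}^2\leq\norm{f_1-f_2}^2$ and $\norm{S(tf)-tSf}^2\leq0$. For $g\in\K_+$ choose $h$ paired with $f_1+f_2$ such that $Sh=g$. Then $\langle S(f_1+f_2),g\rangle=\langle f_1+f_2,h\rangle\leq\langle Sf_1+Sf_2,g\rangle$.

(b) By homogeneity we may take $s=t=1$. Put $f=f_1+f_2$ and $k=Sf_1+Sf_2$. Then $\norm{Sf}=\norm f=\norm k$ and $\langle Sf,k\rangle\geq\langle f,f_1\rangle+\langle f,f_2\rangle=\norm f^2$. Hence $Sf=k$. The second claim follows by bilinearity.

(c) Let $u$ be paired with $f$ and $Su=g$, and put $k=Sf-g\in\K_+$. Then $\norm{S(f-u)}=\norm{f-u}=\norm k$. By (a), $\langle S(f-u),k\rangle\geq\langle Sf-g,k\rangle=\norm k^2$. Hence $S(f-u)=k$. Also $\langle f-u,u\rangle=\langle k,g\rangle$, so $f-u$ and $u$ are paired. If $u'$ is another such element, then $\langle f-u,u'\rangle\leq\langle k,g\rangle$ yields $\langle u,u'\rangle\geq\norm g^2$, and so $u=u'$.
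\end{proof}

In Example \ref{ex_pairings} (a) we have $f[g]=g\sgn f$.

\begin{definition}[Domination of maps]
A map $T\colon\H\lra\H$ is \emph{dominated} by a map $Q\colon\K\lra\K$ if $S(Tf)\prec Q(Sf)$ for all $f\in\H$. By (S1) and (S2) this is equivalent to
\begin{equation}\label{eq_dom}
\langle Tf_1,f_2\rangle\leq\langle Q(Sf_1),Sf_2\rangle\qquad\text{for all }f_1,f_2\in\H.
\end{equation}
\end{definition}

For linear maps and absolute pairings this is the definition used in \cite{HSU,LSW}.

\subsection{Sectorial forms}

Let $\a$ be a bilinear form on a subspace $D(\a)$, not necessarily dense, of a Hilbert space $H$. We write $\a(u)=\a(u,u)$ and $\a_\alpha=\a+\alpha\langle\cdot,\cdot\rangle$. We call $\a$ a \emph{closed sectorial form with lower bound $-\lambda$} if $\a_\lambda(u)\geq0$ on $D(\a)$ and, for $\alpha>\lambda$, the space $D(\a)$ is complete in the form norm $\a_\alpha(\cdot)^{1/2}$ and $\a_\alpha$ is bounded with respect to this norm. For $\alpha>\lambda$ the resolvent $G^\a_\alpha\colon H\lra D(\a)$ is defined by
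\[
\a_\alpha(G^\a_\alpha h,v)=\langle h,v\rangle\qquad\text{for all }v\in D(\a).
\]
It is related to the semigroup by the strongly convergent expressions
\begin{equation}\label{eq_euler}
e^{-tA}=\lim_{k\to\infty}\Big(\frac ktG^\a_{k/t}\Big)^k\quad(t>0),\qquad G^\a_\alpha=\int_0^\infty e^{-\alpha t}e^{-tA}\,dt.
\end{equation}
These are the usual resolvent and semigroup on the closure of $D(\a)$, extended by zero on $D(\a)^\perp$. By \eqref{eq_euler}, a closed convex cone is invariant under the semigroup if and only if it is invariant under all $G_\alpha^\a$.

The next lemma is standard for densely defined forms, see \cite[Chapter I]{MR92}.

\begin{lemma}[Approximating forms]\label{lem_approx}
Assume $\lambda<0$, and choose $M\geq1$ with $\abs{\a(u,v)}\leq M\a(u)^{1/2}\a(v)^{1/2}$. For $\beta>0$ and $u,v\in H$ let $\a^\beta(u,v)=\beta\langle u-\beta G^\a_\beta u,v\rangle$.
\begin{itemize}
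\item[(a)] We have $\a^\beta(u)\geq0$ and $\abs{\a^\beta(u,v)}\leq M\a^\beta(u)^{1/2}\a^\beta(v)^{1/2}$.
\item[(b)] An element $u$ belongs to $D(\a)$ if and only if $\a^\beta(u)$ stays bounded as $\beta\to\infty$. For $u,v\in D(\a)$ we have $\a^\beta(u,v)\to\a(u,v)$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $u_\beta=\beta G_\beta^\a u$. Then $\a^\beta(u,v)=\a(u_\beta,v)$ for $v\in D(\a)$. Hence, for all $u,v\in H$,
\[
\a^\beta(u,v)=\a(u_\beta,v_\beta)+\beta\langle u-u_\beta,v-v_\beta\rangle,
\]
which gives (a). If $\a^\beta(u)$ stays bounded, the same identity shows that $u_\beta\to u$ in $H$ and that $u_\beta$ stays bounded in $D(\a)$. So $u\in D(\a)$ and $u_\beta\to u$ weakly in $D(\a)$. Conversely, if $u\in D(\a)$, then $\a^\beta(u)=\a(u_\beta,u)\leq M\a^\beta(u)^{1/2}\a(u)^{1/2}$, so $\a^\beta(u)$ is bounded. The weak convergence then yields $\a^\beta(u,v)=\a(u_\beta,v)\to\a(u,v)$ for $v\in D(\a)$.
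\end{proof}

We also need a special case of the invariance criterion of \cite{Ouh96,MVV}.

\begin{lemma}[Invariance of the dual cone]\label{lem_BD}
For a closed sectorial form $\b$ in $\K$ with semigroup $(e^{-tB})$, the following are equivalent.
\begin{itemize}
\item[(i)] The semigroup leaves $\K_+^\circ$ invariant; that is, its adjoint leaves $\K_+$ invariant.
\item[(ii)] If $g\in D(\b)$ has the Moreau decomposition $g=p-n$, then $p\in D(\b)$ and $\b(n,p)\leq0$.
\end{itemize}
In this case $P$ maps bounded subsets of $D(\b)$ to bounded subsets of $D(\b)$.
\end{lemma}
\begin{proof}
Neither condition changes when $\b$ is replaced by $\b_\alpha$, so we may assume $\lambda<0$.

(i)$\implies$(ii): We have $\b^\beta(n,p)=-\beta^2\langle G^\b_\beta n,p\rangle\leq0$. Thus $\b^\beta(p)\leq\b^\beta(g,p)$, and Lemma \ref{lem_approx} (a) gives $\b^\beta(p)\leq M^2\b^\beta(g)$. Letting $\beta\to\infty$, we find $p\in D(\b)$, $\b(p)\leq M^2\b(g)$ and $\b(n,p)\leq0$.

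(ii)$\implies$(i): Let $k\in\K_+^\circ$ and $\alpha>\lambda$, and let $p-n$ be the Moreau decomposition of $-G^\b_\alpha k$. Then $\b_\alpha(p)=-\langle k,p\rangle+\b(n,p)\leq0$. So $p=0$ and $G_\alpha^\b k=n\in\K_+^\circ$.
\end{proof}

\subsection{Convex functionals}

An \emph{energy} on a Hilbert space $H$ is a convex, lower semicontinuous functional $\E\colon H\lra[0,\infty]$ with $\E(0)=0$. For $\tau>0$ and $h\in H$, the functional $\E+\frac1{2\tau}\norm{\cdot-h}^2$ has a unique minimizer $J^\E_\tau h$. Its minimal value is denoted by $\E_\tau(h)$. We use the following facts from \cite[Chapters II and IV]{Bre73}.
\begin{itemize}
\item[(E1)] If $f=J_\tau^\E h$, then $\E(f)<\infty$ and $\tau\E(f+u)\geq\tau\E(f)+\langle h-f,u\rangle$ for all $u\in H$.
\item[(E2)] The functional $\E_\tau$ is $C^1$ with $\tau\nabla\E_\tau(h)=h-J_\tau^\E h$, and $\E_\tau\to\E$ pointwise as $\tau\downarrow0$.
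\item[(E3)] For $t>0$ the limit $T_t^\E h=\lim_{k}(J^\E_{t/k})^kh$ exists. It is the gradient flow of $\E$ started at the projection of $h$ onto the closure of $\{\E<\infty\}$. For a non-empty closed convex set $C$ with metric projection $P_C$, the following are equivalent: $C$ is invariant under all $T_t^\E$; $C$ is invariant under all $J_\tau^\E$; $\E\circ P_C\leq\E$ (see \cite[Proposition 4.5]{Bre73}).
\end{itemize}

\section{The geometric ingredient}\label{sec_ingredient}

To prove $Sf\prec w$ we have to show that $p=P(Sf-w)$ vanishes. We will do this by testing an equation for $f$ with $f[p]$, which makes sense only if $p\leq Sf$. For the modulus this is the trivial inequality $(\abs f-w)_+\leq\abs f$. It does not hold for general cones, but the existence of a pairing forces it.

\begin{theorem}[Pairings have isotone range]\label{thm_isotone}
Let $S\colon\H\lra\K_+$ be a pairing.
\begin{itemize}
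\item[(a)] For all $v,w\in\K_+$ we have $0\leq P(v-w)\leq v$.
\item[(b)] The cone $\K_+$ is an isotone projection cone.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Choose $f\in\H$ with $Sf=v$. The set
\[
C_w=\{h\in\H\mid Sh\prec w\}
\]
is closed and convex by Lemma \ref{lem_pairing} (a), and it is non-empty by (S2). Let $f_1$ be the projection of $f$ onto $C_w$ and $f_2=f-f_1$. Then $\langle f_2,h\rangle\leq\langle f_2,f_1\rangle$ for all $h\in C_w$. By (S2) we can take for $h$ an element that is paired with $f_2$ and satisfies $Sh=w$. Using (S1) and $Sf_1\prec w$, we obtain
\[
\langle Sf_2,w\rangle=\langle f_2,h\rangle\leq\langle f_2,f_1\rangle\leq\langle Sf_2,Sf_1\rangle\leq\langle Sf_2,w\rangle.
\]
So equality holds throughout. This means that $f_1$ and $f_2$ are paired and that $\langle Sf_2,w-Sf_1\rangle=0$. By Lemma \ref{lem_pairing} (b), $v=Sf_1+Sf_2$. Therefore
\[
v-w=Sf_2-(w-Sf_1)
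\]
is the Moreau decomposition of $v-w$. Hence $P(v-w)=Sf_2$ and $v-P(v-w)=Sf_1\in\K_+$.

(b) Let $g\in\K$ and $w\in\K_+$. We have to show $P(g-w)\leq Pg$. Consider the Moreau decompositions $g=p-n$ and $p-w=p'-n'$. By (a), $p'\leq p$, and so $0\leq\langle n,p'\rangle\leq\langle n,p\rangle=0$. Thus $g-w=p'-(n+n')$ is a Moreau decomposition, and $P(g-w)=p'\leq p$.
\end{proof}

\begin{corollary}\label{cor_lattice}
If the range of a pairing is self-dual, then $(\K,\leq)$ is a vector lattice. In particular, there is no pairing onto the cone of positive semidefinite $d\times d$ matrices for $d\geq2$.
\end{corollary}
\begin{proof}
By self-duality, $Pg$ is an upper bound of $\{0,g\}$. If $h$ is another one, then $Pg\leq Ph=h$. The Hermitian $d\times d$ matrices do not form a lattice for $d\geq 2$.
\end{proof}

\begin{remark}
\begin{itemize}
\item It is noted in \cite{ACS} that an absolute pairing need not be available in the noncommutative setting. By Corollary \ref{cor_lattice}, none exists for any self-dual cone that is not a lattice cone. So that setting and ours meet only in the commutative case.
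\item The splitting $f=f_1+f_2$ in the proof of Theorem \ref{thm_isotone} is Moreau's proximal decomposition for the function $\langle S(\cdot),w\rangle$. For sorted absolute values on $\IR^d$, the identity $Sf_2=P(Sf-w)$ is the known formula for the proximal map of the sorted $\ell^1$-norm \cite{SLOPE}.
\item Finite-dimensional pairings coming from group actions (Eaton triples) are known to be closely tied to reflection groups \cite{Nie98,LT26}. For a Weyl chamber, isotonicity follows from the criterion of Isac and N\'emeth \cite{IN86}. The proof above uses neither a group nor finite dimension.
\end{itemize}
\end{remark}

As a first use of the theorem we describe the energies that will serve as majorants.

\begin{definition}[Order preserving energy]
An energy $\F$ on $\K$ is \emph{order preserving} if, for all $t>0$, the map $T_t^\F$ leaves $\K_+$ invariant and $T_t^\F g\prec T_t^\F h$ whenever $g,h\in\K_+$ and $g\prec h$.
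\end{definition}

This says that $\{(g,h)\in\K_+\times\K_+\mid g\prec h\}$ is invariant under the flow of $\F\oplus\F$. By (E3) we may therefore replace $T_t^\F$ by $J_\tau^\F$ in the definition. For $\K_+=L^2_+$ the following criterion goes back to \cite{Bar96}.

\begin{proposition}[Submodularity]\label{prop_submod}
Let $\K_+$ be the range of a pairing. An energy $\F$ on $\K$ is order preserving if and only if $\F\circ P\leq\F$ and
\begin{equation}\label{eq_submod}
\F(v-p)+\F(w+p)\leq\F(v)+\F(w)\qquad\text{for all }v,w\in\K_+\text{ and }p=P(v-w).
\end{equation}
\end{proposition}
\begin{proof}
By (E3), $\F\circ P\leq\F$ is equivalent to the invariance of $\K_+$, which we now assume. Write $J=J_\tau^\F$.

Let $\F$ be order preserving, let $v,w\in\K_+$, and let $v-w=p-n$ be the Moreau decomposition. For $s\in[0,1]$ the element $x_s=v-sp$ lies in $\K_+$ by Theorem \ref{thm_isotone}, and so does $x_s+n=w+(1-s)p$. Since $x_s\prec x_s+n$ and $\langle n,p\rangle=0$, we get from (E2)
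\[
\tau\langle\nabla\F_\tau(x_s+n)-\nabla\F_\tau(x_s),p\rangle=-\langle J(x_s+n)-Jx_s,p\rangle\leq0.
\]
Integration over $s$ gives $\F_\tau(w+p)-\F_\tau(w)\leq\F_\tau(v)-\F_\tau(v-p)$. Rearranging and letting $\tau\downarrow0$ proves \eqref{eq_submod}.

Conversely, assume \eqref{eq_submod} and let $g\prec h$ in $\K_+$. Put $v=Jg$, $w=Jh$ and $p=P(v-w)$. By (E1) and \eqref{eq_submod}, $\langle h-w,p\rangle-\langle g-v,p\rangle\leq0$. Hence $\norm p^2=\langle v-w,p\rangle\leq\langle g-h,p\rangle\leq0$, and so $v\prec w$.
\end{proof}

\section{Characterizing domination via forms and energies}\label{sec_char}

We begin with the linear case. The following notions are those of \cite{LSW}, which in turn follow \cite{Ouh96,MVV}.

\begin{definition}[Generalized ideal, domination of forms]
A subspace $U\subset\H$ is a \emph{generalized ideal} of a subspace $V\subset\K$ if
\begin{itemize}
\item[(I1)] $Sf\in V$ for all $f\in U$,
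\item[(I2)] $f[g]\in U$ for all $f\in U$ and $g\in V$ with $0\leq g\leq Sf$.
\end{itemize}
A form $\a$ in $\H$ is \emph{dominated} by a form $\b$ in $\K$ if $D(\a)$ is a generalized ideal of $D(\b)$ and
\begin{equation}\label{eq_formdom}
\a(f_1,f_2)\geq\b(Sf_1,Sf_2)
\end{equation}
for all paired $f_1,f_2\in D(\a)$.
\end{definition}

\begin{theorem}[Domination via forms]\label{thm_main}
Let $\K_+\subset\K$ be a closed convex cone and $S\colon\H\lra\K_+$ a pairing. Let $\a$ and $\b$ be closed sectorial forms in $\H$ and $\K$ with lower bound $-\lambda$ and semigroups $(e^{-tA})$ and $(e^{-tB})$. Consider the following assertions.
\begin{itemize}
\item[(i)] For all $t>0$, $e^{-tA}$ is dominated by $e^{-tB}$.
\item[(ii)] For all $\alpha>\lambda$, $G_\alpha^\a$ is dominated by $G_\alpha^\b$.
\item[(iii)] The form $\a$ is dominated by $\b$.
\item[(iv)] There are subsets $U\subset D(\a)$ and $V\subset D(\b)\cap\K_+$, both dense in the form norm, such that for all $f\in U$, $w\in V$ and $p=P(Sf-w)$ we have $Sf,p\in D(\b)$, $f[p]\in D(\a)$ and
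\[
\a\big(f-\tfrac12f[p],f[p]\big)\geq\b\big(Sf-\tfrac12p,p\big).
\]
\end{itemize}
Then {\upshape(i)}$\implies${\upshape(ii)}$\implies${\upshape(iii)}. If $(e^{-tB})$ and its adjoint leave $\K_+$ invariant, all four assertions are equivalent.
\end{theorem}
\begin{proof}
Note first that $f[p]$ in (iv) is defined, because $0\leq p\leq Sf$ by Theorem \ref{thm_isotone}. By Lemma \ref{lem_pairing}, the element $f-\frac12f[p]=(f-f[p])+\frac12f[p]$ is paired with $f[p]$, and its image under $S$ is $Sf-\frac12p$. So the inequality in (iv) is a special case of \eqref{eq_formdom}. For paired elements, \eqref{eq_formdom} is unchanged when $\a,\b$ are replaced by $\a_\alpha,\b_\alpha$.

(i)$\implies$(ii): Take the Laplace transform of \eqref{eq_dom}.

(ii)$\implies$(iii): We may assume $\lambda<0$. For paired $f_1,f_2\in\H$, assertion (ii) and \eqref{eq_dom} give
\begin{equation}\label{eq_approxdom}
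\a^\beta(f_1,f_2)\geq\b^\beta(Sf_1,Sf_2)\qquad\text{for all }\beta>0.
\end{equation}
By Lemma \ref{lem_approx}, the case $f_1=f_2$ yields (I1), and letting $\beta\to\infty$ then yields \eqref{eq_formdom}. For (I2), let $f\in D(\a)$ and $g\in D(\b)$ with $0\leq g\leq Sf$, and put $u=f[g]$. We apply \eqref{eq_approxdom} to the paired elements $f-u$ and $u$:
\[
\a^\beta(u)=\a^\beta(f,u)-\a^\beta(f-u,u)\leq M\a^\beta(f)^{1/2}\a^\beta(u)^{1/2}-\b^\beta(Sf-g,g).
\]
Both $\a^\beta(f)$ and $\b^\beta(Sf-g,g)$ converge as $\beta\to\infty$. Hence $\a^\beta(u)$ stays bounded, and $u\in D(\a)$.

For the rest of the proof we assume the invariance hypothesis. It says that $(e^{-tB})$, and hence every $G_\alpha^\b$, leaves both $\K_+$ and $\K_+^\circ$ invariant.

(iii)$\implies$(iv): Take $U=D(\a)$ and $V=D(\b)\cap\K_+$. Then $Sf\in D(\b)$ by (I1), $p\in D(\b)$ by Lemma \ref{lem_BD}, and $f[p]\in D(\a)$ by (I2).

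(iv)$\implies$(ii): Fix $\alpha>\lambda$ and $h\in\H$, and put
\[
f=G_\alpha^\a h\in D(\a),\qquad w=G_\alpha^\b Sh\in D(\b)\cap\K_+.
\]
We have to show $Sf\prec w$. Choose $f_j\in U$ and $w_j\in V$ with $f_j\to f$ and $w_j\to w$ in the form norms. Let $Sf_j-w_j=p_j-n_j$ be the Moreau decomposition and $u_j=f_j[p_j]$. By Lemma \ref{lem_BD}, $\b_\alpha(n_j,p_j)\leq0$. Together with (iv) this gives
\[
\a_\alpha\big(f_j-\tfrac12u_j,u_j\big)\geq\b_\alpha\big(w_j+\tfrac12p_j-n_j,p_j\big)\geq\b_\alpha\big(w_j+\tfrac12p_j,p_j\big).
\]
On the other hand, (S1) gives
\[
\a_\alpha(f,u_j)=\langle h,u_j\rangle\leq\langle Sh,p_j\rangle=\b_\alpha(w,p_j).
\]
Combining the two estimates, we obtain
\[
\tfrac12\a_\alpha(u_j)+\tfrac12\b_\alpha(p_j)\leq\a_\alpha(f_j-f,u_j)-\b_\alpha(w_j-w,p_j).
\]
As the forms are bounded in their form norms, there is a constant $c$ with
\[
\a_\alpha(u_j)+\b_\alpha(p_j)\leq c\big(\a_\alpha(f_j-f)+\b_\alpha(w_j-w)\big)\lra0.
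\]
Thus $p_j\to0$ in $\K$. Since $S$ and $P$ are continuous, $P(Sf-w)=0$, that is, $Sf\prec w$.

(ii)$\implies$(i): The operator $G_\alpha^\b$ leaves $\K_+^\circ$ invariant, so it is increasing with respect to $\prec$. By induction, $S((\alpha G_\alpha^\a)^kf)\prec(\alpha G_\alpha^\b)^kSf$ for $\alpha>\max\{\lambda,0\}$ and all $k$. Now use \eqref{eq_euler} and the continuity of $S$.
\end{proof}

In particular, it is enough to check domination on suitable cores.

\begin{corollary}[Cores]\label{cor_core}
Assume that $(e^{-tB})$ and its adjoint leave $\K_+$ invariant. Let $U_0$ be a core of $\a$ and $V_0$ a core of $\b$ with $PV_0\subset V_0$. If $U_0$ is a generalized ideal of $V_0$ and \eqref{eq_formdom} holds for all paired $f_1,f_2\in U_0$, then $(e^{-tA})$ is dominated by $(e^{-tB})$.
\end{corollary}
\begin{proof}
Assertion (iv) holds with $U=U_0$ and $V=V_0\cap\K_+$, provided that $V$ is dense in $D(\b)\cap\K_+$. Let $w\in D(\b)\cap\K_+$ and let $v_j\in V_0$ converge to $w$ in the form norm. Then $Pv_j\in V$ converges to $w$ in $\K$, and it is bounded in $D(\b)$ by Lemma \ref{lem_BD}. So it converges weakly in $D(\b)$. As $V$ is convex, $w$ lies in the closure of $V$.
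\end{proof}

\begin{remark}
\begin{itemize}
\item If $B$ is self-adjoint or $\K_+$ is self-dual, the invariance hypothesis reduces to $e^{-tB}\K_+\subset\K_+$. Hence \cite[Theorem 3.5]{LSW} holds with no condition on the positive cone. Theorem \ref{thm_main} and Corollary \ref{cor_core} also provide the extension to sectorial forms and cores that is anticipated in the remark following that theorem.
\item The test vectors in (iv) are suggested by the projection onto $\{(f,g)\mid Sf\prec g\}$, which \cite{MVV,LSW} compute by lattice operations. We do not need this projection. The proof of (iv)$\implies$(ii) is a version of the weak maximum principle, in which Theorem \ref{thm_isotone} makes the test vector admissible.
\item For the Laplacian with Schwarz or Steiner symmetrization, \eqref{eq_formdom} is the P\'olya--Szeg\H{o} inequality for two functions of Brock, Chiacchio, Ferone, Mercaldo \cite{BCFM}, who use it to derive comparison theorems for elliptic equations.
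\end{itemize}
\end{remark}

We turn to gradient flows. Here the ideal property and \eqref{eq_formdom} merge into a single inequality, namely (iii) below. Where all terms are finite, it says that $\E-\F\circ S$ does not decrease when a paired element is added to its argument.

\begin{theorem}[Domination via energies]\label{thm_nonlinear}
Let $S\colon\H\lra\K_+$ be a pairing, $\E$ an energy on $\H$ and $\F$ an order preserving energy on $\K$. The following are equivalent.
\begin{itemize}
\item[(i)] For all $t>0$, $T_t^\E$ is dominated by $T_t^\F$.
\item[(ii)] For all $\tau>0$, $J_\tau^\E$ is dominated by $J_\tau^\F$.
\item[(iii)] For all paired $f_1,f_2\in\H$,
\[
\E(f_1)+\F(S(f_1+f_2))\leq\E(f_1+f_2)+\F(Sf_1).
\]
\item[(iv)] For all $f\in\H$, $w\in\K_+$ and $p=P(Sf-w)$,
\[
\E(f-f[p])+\F(w+p)\leq\E(f)+\F(w).
\]
\end{itemize}
\end{theorem}
\begin{proof}
(i)$\iff$(ii): The set $C=\{(f,g)\in\H\times\K_+\mid Sf\prec g\}$ is closed and convex by Lemma \ref{lem_pairing} (a). Since $\F$ is order preserving, (i) is equivalent to the invariance of $C$ under all $T_t^\E\oplus T_t^\F$, and (ii) to its invariance under all $J_\tau^\E\oplus J_\tau^\F$. Apply (E3) to $\E\oplus\F$.

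(ii)$\implies$(iii): For $s\in[0,1]$ let $u_s=f_1+sf_2$. By Lemma \ref{lem_pairing} (b), $u_s$ is paired with $f_2$ and $Su_s=Sf_1+sSf_2$. Thus (E2) and \eqref{eq_dom} give
\[
\tau\langle\nabla\E_\tau(u_s),f_2\rangle=\langle u_s-J_\tau^\E u_s,f_2\rangle\geq\langle Su_s-J_\tau^\F Su_s,Sf_2\rangle=\tau\langle\nabla\F_\tau(Sf_1+sSf_2),Sf_2\rangle.
\]
Integration over $s$ yields (iii) for $\E_\tau$ and $\F_\tau$. Now let $\tau\downarrow0$.

(iii)$\implies$(iv): We may assume that $\E(f)$ and $\F(w)$ are finite. Taking $f_1=0$ and $f_2=f$ in (iii) shows $\F(Sf)\leq\E(f)<\infty$. By \eqref{eq_submod},
\[
\F(Sf-p)+\F(w+p)\leq\F(Sf)+\F(w)<\infty.
\]
By Theorem \ref{thm_isotone} and Lemma \ref{lem_pairing} (c), we can apply (iii) to $f_1=f-f[p]$ and $f_2=f[p]$. This gives
\[
\E(f-f[p])+\F(Sf)\leq\E(f)+\F(Sf-p).
\]
Add the two inequalities and cancel the finite terms $\F(Sf)$ and $\F(Sf-p)$.

(iv)$\implies$(ii): Let $h\in\H$, $f=J_\tau^\E h$, $w=J_\tau^\F Sh\in\K_+$ and $p=P(Sf-w)$. By (E1),
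\[
\tau\E(f-f[p])\geq\tau\E(f)-\langle h-f,f[p]\rangle,\qquad\tau\F(w+p)\geq\tau\F(w)+\langle Sh-w,p\rangle.
\]
Together with (iv) and (S1) this implies
\[
\langle Sh-w,p\rangle\leq\langle h-f,f[p]\rangle\leq\langle Sh-Sf,p\rangle.
\]
Hence $\norm p^2=\langle Sf-w,p\rangle\leq0$, and $Sf\prec w$.
\end{proof}

\begin{remark}
For the modulus on $L^2$ we have $f-f[p]=(\abs f\wedge w)\sgn f$ and $w+p=\abs f\vee w$. In this case (iv) is the criterion of Barth\'elemy \cite{Bar96}.
\end{remark}

\section{Applications}\label{sec_appl}

In this section $S$ is the decreasing rearrangement of Example \ref{ex_pairings} (b). Its range $\K_+\subset L^2(0,\ell)$ is not self-dual, so the sufficiency part of \cite[Theorem 3.5]{LSW} does not apply.

\subsection{Rearrangement and the P\'olya--Szeg\H{o} inequality}

We need a description of $P$, which is a variant of Halperin's level function \cite{Hal53}. Functions in $W^{1,1}_\loc(0,\ell)$ are identified with their continuous representatives.

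\begin{lemma}\label{lem_level}
Let $g\in L^2(0,\ell)\cap W^{1,1}_\loc(0,\ell)$ have the Moreau decomposition $g=p-n$.
\begin{itemize}
\item[(a)] We have $p\in W^{1,1}_\loc(0,\ell)$ and $p'=1_Zg'$ almost everywhere for a measurable set $Z$.
\item[(b)] If $\ell<\infty$, then $p(\ell-)\int_0^\ell n=0$. If moreover $g(\ell-)=0$, then $p(\ell-)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $N(s)=\int_0^sn\geq0$ and $Z=\{s\in(0,\ell)\mid N(s)=0\}$. For $c>0$ let $\mu(c)$ be the length of the interval $\{p>c\}$. By the layer cake formula,
\[
0=\langle n,p\rangle=\int_0^\infty N(\mu(c))\,dc,
\]
so $N(\mu(c))=0$ for almost all $c$.

(a) If $s<t$ and $p(s)>p(t)$, then $\mu(c)\in[s,t]$ for all $c\in(p(t),p(s))$, so $[s,t]$ meets $Z$. Thus $p$ is constant on each component of the open set $(0,\ell)\setminus Z$. At $s\in Z$ the function $N$ has a minimum, and its one-sided derivatives give $p(s-)\leq g(s)\leq p(s+)$. Since $p$ is nonincreasing, it is continuous at $s$ with $p(s)=g(s)$.

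Now let $s<t$. If $[s,t]$ misses $Z$, then $p(s)=p(t)$. Otherwise let $s'$ and $t'$ be the first and the last point of $Z\cap[s,t]$. Then $\abs{p(s)-p(t)}=\abs{g(s')-g(t')}\leq\int_s^t\abs{g'}$. Hence $p\in W^{1,1}_\loc$. We have $p'=0$ outside $Z$, and $p'=g'$ almost everywhere on $Z$ because $p=g$ there.

(b) If $p(\ell-)>0$, then $\mu(c)=\ell$ for $c<p(\ell-)$, so $N(\ell)=0$. If in addition $g(\ell-)=0$, then $n>0$ near $\ell$. This makes $N$ negative just below $\ell$, a contradiction.
\end{proof}

\begin{definition}[Local energy]
Let $1<q<\infty$. An energy $\E$ on $L^2(X,m)$ is a \emph{local $q$-energy} if for every $f$ with $\E(f)<\infty$ there is an integrable $\rho_f\colon\IR\lra[0,\infty)$ such that
\[
\E(\phi\circ f)=\int_\IR\abs{\phi'(r)}^q\rho_f(r)\,dr
\]
for all Lipschitz functions $\phi$ with $\phi(0)=0$.
\end{definition}

On a weighted Riemannian manifold, $\int\abs{\nabla f}^q\,dm$ with Dirichlet or Neumann boundary conditions is a local $q$-energy. This follows from the chain rule, with $\rho_f$ the density of the image of $\abs{\nabla f}^qm$ under $f$. Every strongly local regular Dirichlet form is a local $2$-energy, see \cite[Chapter I]{BH91}.

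As majorants we take the \emph{model $q$-energies}
\[
\F(g)=\int_0^\ell\abs{g'(s)}^q\kappa(s)\,ds\quad\text{if }g\in W^{1,1}_\loc(0,\ell),\qquad\F(g)=\infty\quad\text{otherwise},
\]
where $\kappa\colon(0,\ell)\lra(0,\infty)$ is continuous. If $\ell<\infty$ and $\kappa$ has a finite positive limit at $\ell$, we also admit the Dirichlet version, whose domain is restricted by $g(\ell-)=0$. Model $q$-energies are local $q$-energies on $L^2(0,\ell)$. For instance, if $\omega_d$ is the volume of the unit ball in $\IR^d$ and $\kappa(s)=(d\omega_d^{1/d}s^{1-1/d})^q$, then $\F$ is the $q$-energy of radial functions on $\IR^d$ in the coordinate $s=\omega_d\abs x^d$.

\begin{theorem}[Concentration comparison]\label{thm_PS}
Let $\E$ be a local $q$-energy on $L^2(X,m)$ and $\F$ a model $q$-energy. The following are equivalent.
\begin{itemize}
\item[(i)] The P\'olya--Szeg\H{o} inequality $\F(f^*)\leq\E(f)$ holds for all $f\in L^2(X,m)$.
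\item[(ii)] For all $f\in L^2(X,m)$, $t>0$ and $s\in(0,\ell)$,
\[
\int_0^s(T_t^\E f)^*\leq\int_0^sT_t^\F(f^*).
\]
\end{itemize}
\end{theorem}
\begin{proof}
We first check that $\F$ is order preserving. Lemma \ref{lem_level} gives $\F\circ P\leq\F$. Let $v,w\in\K_+$ have finite energy, and apply the lemma to $g=v-w$. The pair of derivatives $((v-p)',(w+p)')$ equals $(w',v')$ on $Z$ and $(v',w')$ outside $Z$. By part (b), the boundary condition, if present, is preserved. So \eqref{eq_submod} holds with equality, and Proposition \ref{prop_submod} applies.

Thus (ii) is equivalent to assertion (iii) of Theorem \ref{thm_nonlinear}. The case $f_1=0$ of that assertion is (i).

Conversely, assume (i). Let $f_1,f_2$ be paired and $f=f_1+f_2$. We may assume $\E(f)<\infty$, and then $\F(f^*)<\infty$. Since $f^*=f_1^*+f_2^*$, we have $0\leq f_1^*\leq f^*$ and
\[
0\leq f_1^*(s)-f_1^*(t)\leq f^*(s)-f^*(t)\qquad\text{for }s<t.
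\]
Hence $f_1^*=\phi\circ f^*$ for a nondecreasing $1$-Lipschitz function $\phi$ on $\{0\}\cup f^*((0,\ell))$ with $\phi(0)=0$. Extend $\phi$ to an odd nondecreasing $1$-Lipschitz function on $\IR$.

For every odd nondecreasing Lipschitz function $\psi$ we have $(\psi\circ f)^*=\psi\circ f^*$, and $\psi\circ f$ is paired with $f$ by equimeasurability. The uniqueness in Lemma \ref{lem_pairing} (c) therefore gives $f_1=\phi\circ f$. Now take
\[
\psi(r)=\int_0^r\big(1-\phi'(y)^q\big)^{1/q}\,dy.
\]
Then $\abs{\phi'}^q+\abs{\psi'}^q=1$ almost everywhere. Locality of both energies and (i) yield
\[
\E(f)-\E(f_1)=\E(\psi\circ f)\geq\F(\psi\circ f^*)=\F(f^*)-\F(f_1^*).
\]
This is assertion (iii) of Theorem \ref{thm_nonlinear}.
\end{proof}

\begin{remark}
Comparison results of this kind go back to Talenti \cite{Tal76} and Bandle \cite{Ban76}. Their derivation from P\'olya--Szeg\H{o} inequalities appears in \cite{Pru98,BCFM}, among other places. The closest result is due to Muratori and Volzone \cite{MV25}, who prove the equivalence for $q=2$ on model manifolds. Their theorem also covers filtration equations, which we do not treat. Theorem \ref{thm_PS} holds for all $q\in(1,\infty)$ and requires no smooth structure or symmetry of $X$.
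\end{remark}

\subsection{Sharpness of the invariance hypothesis}

Let $X=(0,1)$ with Lebesgue measure. Consider the densely defined closed sectorial forms
\begin{align*}
\a(u,v)&=\int_0^1u'v',&D(\a)&=H_0^1(0,1),\\
\b(u,v)&=\int_0^1u'v'+v(1)\int_0^1u,&D(\b)&=H^1(0,1).
\end{align*}
Let $\b^\dagger(u,v)=\b(v,u)$ be the adjoint form, with semigroup $(e^{-tB^\dagger})$.

\begin{proposition}\label{prop_sharp}
The form $\a$ is dominated by $\b$ and by $\b^\dagger$, and $(e^{-tB^\dagger})$ leaves $\K_+$ invariant. However, $(e^{-tA})$ is dominated neither by $(e^{-tB})$ nor by $(e^{-tB^\dagger})$. Thus neither of the two invariance conditions in Theorem \ref{thm_main} can be omitted.
\end{proposition}
\begin{proof}
Let $\b_0(u,v)=\int_0^1u'v'$ on $H^1(0,1)$. The one-dimensional P\'olya--Szeg\H{o} inequality \cite{Kaw85} states that $f^*\in H^1(0,1)$ and $\b_0(f^*)\leq\a(f)$ for $f\in D(\a)$. By Theorem \ref{thm_PS} with $q=2$ and $\kappa=1$, followed by (i)$\implies$(iii) of Theorem \ref{thm_main}, $\a$ is dominated by $\b_0$. The forms $\b_0$, $\b$ and $\b^\dagger$ have the same domain. They agree on $S(D(\a))$, because $f^*(1)=0$ for $f\in D(\a)$. So $\a$ is dominated by $\b$ and by $\b^\dagger$.

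Let $g\in H^1(0,1)$ have the Moreau decomposition $g=p-n$. By Lemma \ref{lem_level}, we have $p\in H^1(0,1)$, $n'p'=0$ and $p(1)\int_0^1n=0$. Hence $\b(n,p)=0$, and $(e^{-tB^\dagger})$ leaves $\K_+$ invariant by Lemma \ref{lem_BD}.

Finally, let $f\in C_c^\infty(0,1)$ be nonnegative with $\int_0^1f=1$. Since $\b(u,1)=\langle u,1\rangle$ for all $u\in D(\b)$, we have $e^{-tB^\dagger}1=e^{-t}1$. Therefore
\[
\langle e^{-tB}f^*,1\rangle=\langle e^{-tB^\dagger}1,f^*\rangle=e^{-t}.
\]
On the other hand, $f\in D(A)$, and so
\[
\langle e^{-tA}f,1\rangle=\langle e^{-tA}1,f\rangle=1+t\int_0^1f''+o(t)=1+o(t).
\]
As $S1=1$, inequality \eqref{eq_dom} fails for small $t$ in both cases.
\end{proof}

\begin{remark}
Invariance cannot be omitted for symmetric forms either. The form $\tilde\b=\b+\b^\dagger-\b_0$ is symmetric and dominates $\a$ for the same reason as above. With $f$ as in the proof, the spectral theorem gives $\langle e^{-t\tilde B}f^*,1\rangle=1-t\,\tilde\b(f^*,1)+o(t)=1-t+o(t)$. So \eqref{eq_dom} fails again.
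\end{remark}

\begin{thebibliography}{MVV05}

\bibitem[ACS23]{ACS} S.~Arora, R.~Chill, S.~Srivastava, \emph{Domination of semigroups on standard forms of von Neumann algebras}, Arch. Math. 121 (2023), 715--729.

\bibitem[Ban76]{Ban76} C.~Bandle, \emph{On symmetrizations in parabolic equations}, J. Analyse Math. 30 (1976), 98--112.

\bibitem[Bar96]{Bar96} L.~Barth\'elemy, \emph{Invariance d'un convexe ferm\'e par un semi-groupe associ\'e \`a une forme non-lin\'eaire}, Abstr. Appl. Anal. 1 (1996), 237--262.

\bibitem[BS88]{BS88} C.~Bennett, R.~Sharpley, \emph{Interpolation of operators}, Academic Press, 1988.

\bibitem[B\'er86]{Ber} P.~B\'erard, \emph{Spectral geometry: direct and inverse problems}, with an appendix by G.~Besson, Lecture Notes in Math. 1207, Springer, 1986.

\bibitem[Bog15]{SLOPE} M.~Bogdan, E.~van den Berg, C.~Sabatti, W.~Su, E.~Cand\`es, \emph{SLOPE -- adaptive variable selection via convex optimization}, Ann. Appl. Stat. 9 (2015), 1103--1140.

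\bibitem[BH91]{BH91} N.~Bouleau, F.~Hirsch, \emph{Dirichlet forms and analysis on Wiener space}, de Gruyter, 1991.

\bibitem[Bre73]{Bre73} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.

\bibitem[BCFM]{BCFM} F.~Brock, F.~Chiacchio, A.~Ferone, A.~Mercaldo, \emph{New P\'olya--Szeg\"o-type inequalities and an alternative approach to comparison results for PDE's}, arXiv:1704.01898.

\bibitem[Gow19]{Gow19} M.~S.~Gowda, \emph{Optimizing certain combinations of spectral and linear/distance functions over spectral sets}, arXiv:1902.06640.

\bibitem[GJ22]{GJ22} M.~S.~Gowda, J.~Jeong, \emph{Commutativity, majorization, and reduction in Fan--Theobald--von Neumann systems}, arXiv:2209.14175.

\bibitem[Hal53]{Hal53} I.~Halperin, \emph{Function spaces}, Canad. J. Math. 5 (1953), 273--288.

\bibitem[HSU77]{HSU} H.~Hess, R.~Schrader, D.~A.~Uhlenbrock, \emph{Domination of semigroups and generalization of Kato's inequality}, Duke Math. J. 44 (1977), 893--904.

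\bibitem[IN86]{IN86} G.~Isac, A.~B.~N\'emeth, \emph{Monotonicity of metric projections onto positive cones of ordered Euclidean spaces}, Arch. Math. 46 (1986), 568--576.

\bibitem[Kat72]{Kat72} T.~Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. 13 (1972), 135--148.

\bibitem[Kaw85]{Kaw85} B.~Kawohl, \emph{Rearrangements and convexity of level sets in PDE}, Lecture Notes in Math. 1150, Springer, 1985.

\bibitem[LT26]{LT26} G.~Larotonda, T.-Y.~Tam, \emph{Eaton triples, polar representations, and Lie triple systems}, arXiv:2611.10859.

\bibitem[LSW20]{LSW} D.~Lenz, M.~Schmidt, M.~Wirth, \emph{Domination of quadratic forms}, Math. Z. 296 (2020), 761--786; arXiv:1711.07225.

\bibitem[MR92]{MR92} Z.-M.~Ma, M.~R\"ockner, \emph{Introduction to the theory of (non-symmetric) Dirichlet forms}, Springer, 1992.

\bibitem[MVV05]{MVV} A.~Manavi, H.~Vogt, J.~Voigt, \emph{Domination of semigroups associated with sectorial forms}, J. Operator Theory 54 (2005), 9--25.

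\bibitem[Mor62]{Mor62} J.-J.~Moreau, \emph{D\'ecomposition orthogonale d'un espace hilbertien selon deux c\^ones mutuellement polaires}, C. R. Acad. Sci. Paris 255 (1962), 238--240.

\bibitem[MV25]{MV25} M.~Muratori, B.~Volzone, \emph{Concentration comparison for nonlinear diffusion on model manifolds and P\'olya--Szeg\H{o} inequality}, arXiv:2507.19279.

\bibitem[Nie98]{Nie98} M.~Niezgoda, \emph{Group majorization and Schur type inequalities}, Linear Algebra Appl. 268 (1998), 9--30.

\bibitem[Ouh96]{Ouh96} E.~M.~Ouhabaz, \emph{Invariance of closed convex sets and domination criteria for semigroups}, Potential Anal. 5 (1996), 611--625.

\bibitem[Pru98]{Pru98} A.~R.~Pruss, \emph{From the P\'olya--Szeg\H{o} symmetrization inequality for Dirichlet integrals to comparison theorems for p.d.e.'s on manifolds}, arXiv:math/9810164.

\bibitem[Sim79]{Sim79} B.~Simon, \emph{Kato's inequality and the comparison of semigroups}, J. Funct. Anal. 32 (1979), 97--101.

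\bibitem[Tal76]{Tal76} G.~Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976), 697--718.

\end{thebibliography}

\end{document}
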